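\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Area}{Area}

\title[Depth of pleated surfaces: a short proof]
{A short proof of the depth bound for pleated surfaces in toroidal cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a closed essential pleated surface of genus $g$ in a
hyperbolic 3-manifold, and let $N$ be a toroidal cusp to whose boundary
$F$ is not coannular. Wu proved that the depth of $F$ in $N$ is less than
$\ln(2g\pi)$. We obtain this in one paragraph from a classical area
comparison: if $F$ reaches depth $d$, then a hyperbolic disk of radius $d$
embeds in the underlying surface. The resulting bound is $\ln(4g-2)$. It
lowers Wu's estimate for the number of Dehn filling slopes which can
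compress such a surface from $3200g^2$ to $1300g^2$.
\end{abstract}

\maketitle

\section{Introduction}

We use the terminology of \cite{Wu}. Thus a \emph{surface} $F=(S,\varphi)$
in a 3-manifold $M$ is given by a continuous map $\varphi\colon S\to M$.
Here $S$ is always closed and connected. It need not be orientable, and its
genus $g$ satisfies $-\chi(S)\le 2g-2$ in either case. We call $F$
\emph{incompressible} when $\varphi$ is $\pi_1$-injective, and
\emph{essential} when in addition it cannot be homotoped into the boundary.
It is \emph{coannular} to a torus $T$ when, for some loop $\alpha$ on $S$,
the loop $\varphi\circ\alpha$ is nontrivial in $M$ and freely homotopic
into $T$.

Suppose that $M$ is hyperbolic and has a toroidal cusp $N$, bounded by $T$.
The \emph{depth} $d_N(F)$ is the largest distance to $T$ of a point of
$\varphi(S)\cap N$, or $0$ if there is no such point. The main theorem of
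Wu \cite[Theorem 1.1]{Wu} states that $d_N(F)<\ln(2g\pi)$ for every
essential pleated surface not coannular to $T$. The purpose of this note is
to give a short proof of that theorem, in the following slightly stronger
form.

\begin{theorem}\label{depth}
Suppose $F$ is a closed incompressible pleated surface of genus $g$ in a
complete hyperbolic 3-manifold $M$. If $N$ is a toroidal cusp of $M$ and
$F$ is not coannular to $T=\partial N$, then $\cosh d_N(F)\le 2g-1$. In
particular,
\[
d_N(F)<\ln(4g-2)<\ln(2g\pi).
\]
\end{theorem}

The proof is in Section 2. The only facts it quotes are the area of a
hyperbolic disk and the Gauss--Bonnet formula.

The one earlier proof of Wu's theorem that we know is the original. It
makes the surface transverse to a horosphere and shows that the pieces
above the horosphere are disks. It then bounds the area of such a disk from
below by projecting to a vertical plane. This takes an integral, a winding
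number argument, and a case analysis of the pleating locus at the deepest
point \cite[Lemmas 2.1--2.4]{Wu}. All of these steps disappear if the area
is measured in $S$, on a round disk whose radius is the depth.

The idea of comparing an embedded disk with the whole surface is not ours.
It is the standard way to find a loop of length at most $2\ln(4g-2)$ on a
hyperbolic surface \cite[Chapter 5]{Bu}, and the use of area to control
pleated surfaces in thin parts goes back to Thurston
\cite[Chapter 8]{Th}. Two later arguments are especially close. Kent and
Leininger \cite[Section 3]{KL} sketch, without a constant, why a pleated
surface cannot make a deep excursion into a rank one cusp: there would be
an accidental parabolic or a disk too large for Gauss--Bonnet. Aougab,
Patel and Taylor \cite[Lemmas 3.1 and 3.3]{APT} produce a short loop from a
maximal embedded disk, and then trap its image in a Margulis tube. Either
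argument can be adapted to toroidal cusps, and our proof is a streamlined
form of such an adaptation. Taking the radius equal to the depth saves the
maximal disk and the intermediate length estimate. Our contribution is to
observe that this one step proves all of Wu's theorem, with a smaller
constant.

The motivation for the depth bound comes from Dehn filling. An essential
surface which is not coannular to the boundary survives all sufficiently
long fillings \cite{Ba}, and Wu showed that it is enough to exclude fewer
than $3200g^2$ slopes on each boundary torus
\cite[Theorem 1.2 and Corollary 3.2]{Wu}. With Theorem \ref{depth} the same
deduction gives the following.

\begin{theorem}\label{slopes}
Suppose $M_0$ is a compact orientable hyperbolic 3-manifold bounded by
tori, and $F$ is a closed essential surface of genus $g$ in $M_0$, not
coannular to $\partial M_0$. Then each boundary torus has a set of fewer
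than $1300g^2$ slopes such that $F$ is essential in every Dehn filling of
$M_0$ which avoids these sets.
\end{theorem}

This is proved in Section 3. In Section 4 we show by an example that
$\ln(4g-2)$ in Theorem \ref{depth} cannot be replaced by $\ln g$, so the
short argument loses less than $\ln 4$. Neither section is needed for
Theorem \ref{depth}.

\section{Proof of Theorem \ref{depth}}

Write $M=\HH^3/\Gamma$, where $\HH^3=\{(x,y,z)\mid z>0\}$. After a
conjugation, the \emph{toroidal cusp} $N$ is the image of the horoball
$\{z\ge1\}$. The stabilizer of this horoball in $\Gamma$ is a rank two group
of translations, and its distinct translates have disjoint interiors. The
torus $T$ is the image of $\{z=1\}$, and may touch itself. The open set
$N-T$ has frontier $T$, and any loop in it can be slid onto $T$ along
vertical lines.

The surface $F=(S,\varphi)$ is \emph{pleated} if $S$ has a hyperbolic
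metric such that $\varphi$ preserves the lengths of geodesic segments, and
each point of $S$ is interior to a geodesic segment which $\varphi$ maps to
a geodesic. We will use only the first condition.

\begin{proof}[Proof of Theorem \ref{depth}]
We may assume that $d=d_N(F)>0$. Choose $s\in S$ such that $\varphi(s)$
lies in $N$ at distance $d$ from $T$. Let $\rho\colon\HH^2\to S$ be the
universal covering, and let $D\subset\HH^2$ be the open disk of radius $d$
about a lift of $s$. Every point of $\varphi\rho(D)$ is joined to
$\varphi(s)$ by a path of length less than $d$. Such a path cannot reach
$T$, so $\varphi\rho(D)\subset N-T$. If $\rho$ identified two distinct
points of $D$, the segment between them would project to a homotopically
nontrivial loop $\alpha$ on $S$. Then $\varphi\circ\alpha$ would be
nontrivial in $M$, since $F$ is incompressible, and homotopic into $T$,
since it lies in $N-T$. As $F$ is not coannular to $T$, this is impossible.
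Hence the local isometry $\rho$ is injective on $D$, and
\[
2\pi(\cosh d-1)=\Area(D)\le\Area(S)=-2\pi\chi(S)\le 2\pi(2g-2).
\]
Therefore $\cosh d\le 2g-1$, and $e^d<2\cosh d\le 4g-2<2g\pi$.
\end{proof}

\begin{remark}
The proof applies unchanged to any $1$-Lipschitz map from a closed
hyperbolic surface, in place of a pleated map. Also, it is enough to
exclude annuli which end on \emph{simple} closed curves of $S$. Indeed, the
image of the geodesic loop $\alpha$ is a finite graph in $\rho(D)$, and
since $\alpha$ is nontrivial in $S$, so is some embedded circle in this
graph.
\end{remark}

\section{Depth and Dehn filling}

Let $M_0$ be as in Theorem \ref{slopes}, so that its interior $M$ is a
noncompact hyperbolic manifold of finite volume. Choose cusps
$N_1,\dots,N_n$ with disjoint interiors, one at each end. For a slope
$\gamma_i$ on the $i$-th boundary torus, let $l(\gamma_i)$ be the length of
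its Euclidean geodesic representative on $\partial N_i$. If $\gamma$ is a
choice of slopes $\gamma_i$ on some or all of the tori, $M_0(\gamma)$
denotes the filled manifold.

The argument of this section is that of Bart \cite{Ba} and Wu
\cite[Theorem 3.1]{Wu}, and we repeat it to obtain the new constants. It
rests on three standard results.

\begin{enumerate}
\item[(A)] (Thurston, Bonahon \cite{Th,Bo}; see also \cite{Ca}.) Suppose
$G\subset\pi_1(M)$ is isomorphic to the group of a closed orientable
surface $S$ of genus at least two, and has no parabolics. Then $G$ is
either quasi-Fuchsian or the fiber group of a finite cover of $M$ which
fibers over the circle.

\item[(B)] (Thurston \cite[Chapter 8]{Th}; see \cite{EM}.) If this group
$G$ is quasi-Fuchsian, the convex core of $\HH^3/G$ is compact and contains
all closed geodesics. Each point of its frontier lies on a pleated surface
$S\to\HH^3/G$ which is a homotopy equivalence. This includes the Fuchsian
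case, where the core equals its frontier.

\item[(C)] (The $2\pi$ theorem of Gromov and Thurston; see \cite{BH}.) Fill
some disjoint embedded cusps of $M$ along slopes of length greater than
$2\pi$. The resulting manifold has a complete negatively curved metric
which agrees with that of $M$ outside these cusps.
\end{enumerate}

\begin{theorem}\label{length}
Let $M_0$ and $F=(S,\varphi)$ be as in Theorem \ref{slopes}. If each slope
$\gamma_i$ of $\gamma$ has $l(\gamma_i)\ge4\pi(2g-1)$, then $F$ is
essential in $M_0(\gamma)$.
\end{theorem}

\begin{proof}
The group $G=\varphi_*\pi_1(S)$ is torsion free. It has no parabolics,
because $F$ is not coannular to $\partial M_0$, and hence it contains no
$\mathbb Z^2$. A sphere in $M$ is null-homotopic and so not essential. It
follows that $\chi(S)<0$. In particular $\pi_1(S)$ does not inject into the
group of a torus, so it suffices to show that $F$ is incompressible in
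$M_0(\gamma)$.

Assume first that $S$ is orientable. A finite cover of $M$ is noncompact
and cannot fiber over the circle with closed fiber. Thus $G$ is
quasi-Fuchsian by (A). Let $C$ be the convex core of $\HH^3/G$, and let
$p\colon\HH^3/G\to M$ be the covering map.

Suppose $p(C)$ meets the interior of $N_i$, and take $x\in C$ with $p(x)$
as deep in $N_i$ as possible. Since $p$ is open and depth increases along
vertical lines, $x$ is on the frontier of $C$. By (B), $p(x)$ lies on an
incompressible pleated surface of genus $g$ with group $G$. This surface is
not coannular to $\partial N_i$, so $p(x)$ has depth less than $\ln(4g-2)$
by Theorem \ref{depth}.

We can therefore choose $0<\delta<\ln(4g-2)$ so that, for every $i$, the
set $N_i'$ of points of depth at least $\delta$ in $N_i$ misses $p(C)$. The
cusps $N_i'$ are disjoint and embedded, and the length of $\gamma_i$ on
$\partial N_i'$ is
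\[
e^{-\delta}\,l(\gamma_i)>\frac{4\pi(2g-1)}{4g-2}=2\pi .
\]
By (C), the interior of $M_0(\gamma)$ has a complete negatively curved
metric which is the original one near $p(C)$. Each nontrivial element of
$G$ is represented up to conjugacy by a closed geodesic in $p(C)$. This
curve is still a closed geodesic after filling, so it is homotopically
nontrivial by the Cartan--Hadamard theorem. Hence $F$ is incompressible in
$M_0(\gamma)$.

If $S$ is nonorientable, apply the above to its orientable double cover,
which has genus $g-1$. The kernel of $\pi_1(S)\to\pi_1(M_0(\gamma))$ then
meets a subgroup of index two trivially. So it is finite, and it is trivial
because $\pi_1(S)$ is torsion free.
\end{proof}

To count the short slopes we use the Shimizu--Leutbecher lemma
\cite[II.C]{Ma}: if a discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$
contains $w\mapsto w+1$, then the lower left entry $c$ of any of its
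elements satisfies $c=0$ or $|c|\ge1$.

\begin{proof}[Proof of Theorem \ref{slopes}]
At each parabolic fixed point of $\pi_1(M)$, take the horoball on whose
boundary the shortest nontrivial translation has length $1$. Given two of
these points, conjugate them to $\infty$ and $0$ so that shortest
translations are $w\mapsto w+1$ and $w\mapsto w/(cw+1)$. The first horoball
is then $\{z\ge1\}$, and the second has Euclidean diameter $1/|c|\le1$. So
these horoballs define cusps $N_i$ with disjoint interiors.

Put $t=4\pi(2g-1)$. By Theorem \ref{length} we need only exclude the slopes
of length less than $t$. Each such slope on $\partial N_i$ gives two points
of the translation lattice within distance $t$ of the origin. The open
disks of radius $\frac12$ about these points are disjoint and lie in a disk
of radius $t+\frac12$. Thus the number of excluded slopes on $\partial N_i$
is at most
\[
\tfrac12(2t+1)^2<\tfrac12(16\pi g)^2<1300g^2. \qedhere
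\]
\end{proof}

\section{Surfaces of large depth}

The following application of Klein's combination method
\cite[Chapter VII]{Ma} shows that Theorem \ref{depth} is sharp up to an
additive constant. The manifolds constructed have infinite volume, and we
make no claim about the sharpness of Theorem \ref{slopes}.

\begin{theorem}
For every $g\ge2$ there are $M$, $N$ and $F$ as in Theorem \ref{depth},
with $F$ totally geodesic of genus $g$, such that $d_N(F)>\ln g$.
\end{theorem}

\begin{proof}
Let $Q$ be the regular hyperbolic $4g$-gon with angle sum $2\pi$. Its
inradius $r$ satisfies $\cosh r=\cot(\pi/4g)$. Put $R=\sinh r$, so that
\[
R^2=\frac1{\sin^2(\pi/4g)}-2>\frac{16g^2}{\pi^2}-2>g^2 .
\]
Place $Q$ on a hemisphere $\Pi\subset\HH^3$ of Euclidean radius $R$, with
its center at the top. Let $G$ be the genus $g$ Fuchsian group which
preserves $\Pi$ and is generated by the usual side pairings of $Q$.

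Let $U$ be the set of points of $\HH^3$ which project orthogonally into the
interior of $Q$, and put $X=\HH^3-U$. Then $h(U)\subset X$ for
$1\ne h\in G$. The set $X$ is a union of $4g$ half spaces, bounded by the
planes perpendicular to $\Pi$ along the sides of $Q$. The Euclidean radius
of $\Pi$ through the midpoint of a side makes an angle $\theta$ with the
vertical, where $\tan\theta=\sinh r$. So each of these half spaces is a
Euclidean half ball of radius $R\cot\theta=1$. Consequently $X$ is bounded
in $\mathbb R^3$, and $B=\{z>1\}$ is contained in $U$.

Choose a rank two lattice $P$ of horizontal translations such that
$\tau(X)\subset U$ for $1\ne\tau\in P$, and let
$\Gamma=\langle G,P\rangle$. Any element of $\Gamma-P$ can be written as
\[
\tau_0h_1\tau_1\cdots h_k\tau_k,\qquad k\ge1,\quad h_j\in G,\quad\tau_j\in P,
\]
where all factors except possibly $\tau_0$ and $\tau_k$ are nontrivial.
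Applying the factors from right to left, we see that every word of this
form sends $B$ into $\tau_0(X)$, which is disjoint from $B$. Hence $\Gamma$
is discrete and equals the free product $G*P$, so it is torsion free.
Moreover $\{z\ge1\}$ covers a toroidal cusp $N$ of $M=\HH^3/\Gamma$.

The map $\Pi/G\to M$ is an incompressible totally geodesic surface $F$. It
is not coannular to $\partial N$, because $G$ has no parabolics. Since
$\Pi$ reaches height $R$, we have $d_N(F)\ge\ln R>\ln g$.
\end{proof}

\begin{thebibliography}{APT}

\bibitem[APT]{APT} T. Aougab, P. Patel and S. Taylor,
\emph{Covers of surfaces, Kleinian groups, and the curve complex},
J. Topol. \textbf{15} (2022). Numbering as in arXiv:1810.12953.

\bibitem[Ba]{Ba} A. Bart,
\emph{Surface groups in some surgered manifolds},
Topology \textbf{40} (2001), 197--211.

\bibitem[BH]{BH} S. Bleiler and C. Hodgson,
\emph{Spherical space forms and Dehn filling},
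Topology \textbf{35} (1996), 809--833.

\bibitem[Bo]{Bo} F. Bonahon,
\emph{Bouts des vari\'et\'es hyperboliques de dimension 3},
Ann. of Math. \textbf{124} (1986), 71--158.

\bibitem[Bu]{Bu} P. Buser,
\emph{Geometry and Spectra of Compact Riemann Surfaces},
Birkh\"auser, 1992.

\bibitem[Ca]{Ca} R. Canary,
\emph{A covering theorem for hyperbolic 3-manifolds and its applications},
Topology \textbf{35} (1996), 751--778.

\bibitem[EM]{EM} D. Epstein and A. Marden,
\emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured
pleated surfaces}, London Math. Soc. Lecture Note Ser. \textbf{111} (1987),
113--253.

\bibitem[KL]{KL} A. Kent and C. Leininger,
\emph{A geometric criterion to be pseudo-Anosov},
Michigan Math. J. \textbf{63} (2014); arXiv:1208.2494.

\bibitem[Ma]{Ma} B. Maskit, \emph{Kleinian Groups}, Springer, 1988.

\bibitem[Th]{Th} W. Thurston,
\emph{The Geometry and Topology of Three-Manifolds},
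Princeton University lecture notes.

\bibitem[Wu]{Wu} Y.-Q. Wu,
\emph{Depth of pleated surfaces in toroidal cusps of hyperbolic
3-manifolds}, Algebr. Geom. Topol. \textbf{9} (2009), 2175--2189.
Numbering and constants as in arXiv:math/0610869.

\end{thebibliography}

\end{document}
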